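# Dark breathers in soft Klein–Gordon lattices. Existence and stability thresholds at finite coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dark breather is a time-periodic state of a lattice in which one oscillator stays almost at rest while the others vibrate with large amplitude. For Klein–Gordon lattices, its stability has been studied numerically and by expansions at vanishing coupling. We treat the infinite chain with an even, soft on-site potential and repulsive coupling, without any small parameter. The site-centred dark breather exists and is unique for every coupling and every frequency of the soft range. Its first loss of stability is located by the lowest band of the Hill operator of a single oscillator. In a window of frequencies below half the linear one, the breather is stable if and only if its background is stable. For every frequency above half the linear one, the first instability occurs between two explicit couplings, and it is oscillatory.

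## 1. Introduction

Discrete breathers are localized periodic solutions of nonlinear lattices. MacKay and Aubry obtained them by continuation from zero coupling [1], and Aubry's band theory describes their linear stability [2]. The same continuation produces *dark breathers*, in which the localized object is a hole in a vibrating background.

Alvarez, Archilla, Cuevas and Romero [3] studied dark breathers in Klein–Gordon chains by band analysis and numerical computation. They found stability at low coupling for soft potentials with repulsive interaction, and for hard potentials with attractive interaction. At higher coupling they observed harmonic, subharmonic and oscillatory bifurcations, and they argued that these survive in the infinite chain. Related instabilities of standing waves were described in [4].

The later stability theorems are perturbative. The results of [5, 6] are of first order in the coupling. Pelinovsky and Sakovich [7] included holes, for finitely many excited sites and sufficiently small coupling. Away from that limit, James, Sánchez-Rey and Cuevas [8] proved existence of dark breathers of small amplitude near the edges of the phonon band.

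More is known for the discrete nonlinear Schrödinger (DNLS) equation. Dark solitons exist at every coupling [9], and their stability at small coupling was classified by Pelinovsky and Kevrekidis [10]. The oscillatory instability of the site-centred soliton was found numerically by Johansson and Kivshar [11]. It was recently analysed near the continuum limit by exponential asymptotics [12]. We know of no theorem that gives an explicit interval of stability for a Klein–Gordon dark breather, or that proves its oscillatory instability.

The code used in [3] is $(\dots,1,1,0,1,1,\dots)$. On the infinite DNLS lattice that code has a real instability at small coupling, whereas $(\dots,-1,-1,0,1,1,\dots)$ is stable [10]. We therefore study the second code.

Let the linear frequency be 1, and let $\omega<1$ be the breather frequency. Perturbations of the background occupy a sideband of frequencies starting at $\omega$. Let $\beta(\nu)$ be the coupling at which the top of this sideband reaches $\nu$. This function is determined by one uncoupled oscillator. For even soft potentials and repulsive coupling $\varepsilon$, we prove the following.

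- The dark breather exists and is unique for every $\varepsilon>0$.
- In a frequency window that starts at $\omega=1/\sqrt5$, it is stable if and only if $\varepsilon\le\beta(2\omega)$.
- For every $\omega\in(1/2,1)$, it first loses stability at a coupling $\varepsilon_c$ with $\beta(\nu_-)\le\varepsilon_c\le\beta(1)$, where $\nu_-^2+4\beta(\nu_-)=1$. The instability is oscillatory.

Section 2 describes the model and its background, and Section 3 proves existence. Section 4 reduces the Floquet problem to a self-adjoint pencil. Sections 5 and 6 treat frequencies below and above one half. Section 7 proves the oscillatory instability, and Section 8 lists what remains open.

## 2. Models

We consider the chain
$$\ddot u_n+V'(u_n)+\varepsilon(\Delta u)_n=0,\qquad (\Delta u)_n=u_{n+1}-2u_n+u_{n-1},\qquad n\in\mathbb Z, \tag{1}$$
with $\varepsilon>0$. This is the model of [3] with the repulsive sign of the coupling. Fix an amplitude $A>0$. Throughout the paper we assume:

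**(H)** $V$ is even and real analytic near $[-A,A]$, $V''(0)=1$, and $V'>0$, $V'''<0$ on $(0,A]$.

Examples are $V=1-\cos u$ with $A<\pi$, and $V=u^2/2-u^4/4$ with $A<1$. By concavity, $V'(x)/x$ is strictly decreasing on $(0,A]$, and $V''(x)<V'(x)/x<1$ there.

Let $\varphi$ solve $\ddot\varphi+V'(\varphi)=0$ with $\varphi(0)=A$ and $\dot\varphi(0)=0$. Its frequency $\omega$ is less than 1 by Sturm comparison. We write
$$s=\frac{\pi}{2\omega},\qquad I=[0,s],$$
so that $\varphi$ decreases from $A$ to 0 on the quarter period $I$.

The Hill operator $H=-\partial_t^2-V''(\varphi)$ has period $2s$. Let $\lambda_1(\nu)\le\lambda_2(\nu)\le\cdots$ be its eigenvalues on Bloch functions, that is, functions with $x(t+2s)=e^{2i\nu s}x(t)$. These eigenvalues are even and $2\omega$-periodic in $\nu$.

At $\nu=\omega$, odd and even functions decouple. The odd ground state is $\dot\varphi$, with eigenvalue 0. The even eigenvalues are positive, because $\varphi>0$ and $H\varphi>0$ on $[0,s)$. Hence $\lambda_1(\omega)=0<\lambda_2(\omega)$. By Floquet theory [13], $\lambda_1$ is simple and strictly decreasing on $[\omega,2\omega]$, and $\lambda_2>0$ everywhere. We denote the eigenfunction of $\lambda_1(\nu)$ by $\chi_\nu$ and define
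$$\beta(\nu)=-\tfrac14\lambda_1(\nu)\quad(\omega\le\nu\le2\omega),\qquad \varepsilon_b=\beta(2\omega). \tag{2}$$

A perturbation of the background $u_n=\varphi$ with wave number $q$ obeys $H\xi=-4\varepsilon\sin^2(q/2)\,\xi$. Thus $\varepsilon_b$ is the stability threshold of the background, and $\beta$ has the meaning given in the introduction.

For both examples $H$ is a Lamé operator; see [14] for this observation in the case of coupled pendula. Let $\mathbf K,\mathbf E$ be the complete elliptic integrals of modulus $k$, and put $k'^2=1-k^2$. For the sine-Gordon chain, $k=\sin(A/2)$, $\omega=\pi/(2\mathbf K)$ and
$$4\varepsilon_b=k'^2,\qquad \nu=\omega+\int_0^{4\beta(\nu)}\frac{\mathbf E/\mathbf K-k'^2+y}{2\sqrt{y(k'^2-y)(k^2+y)}}\,dy. \tag{3}$$
For the quartic chain, $A^2=2k^2/(1+k^2)$ and $4\varepsilon_b=2\sqrt{1-k^2+k^4}/(1+k^2)-1$.

We also use the function $d=(\mathcal D+2)/4$, where $\mathcal D$ is the Hill discriminant of $H$. The eigenvalues $\lambda_j(\nu)$ are the roots of $d(\lambda)=\cos^2\nu s$. Since $d$ is entire of order $1/2$, Hadamard's theorem gives
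$$d(\lambda)=-c\lambda\prod_{j\ge2}\Big(1-\frac{\lambda}{\lambda_j(\omega)}\Big),\qquad c>0. \tag{4}$$
In particular, $d$ is strictly decreasing on $(-\infty,0]$.

**Lemma 1.**

(a) $4\beta(\nu)\le\omega^2-(2\omega-\nu)^2$, and $4\varepsilon_b<\omega^2$.

(b) $\lambda_2(\nu)>-\lambda_1(\nu)$ for all real $\nu$.

(c) If $\omega<\nu<2\omega$, then $\chi_\nu$ has no zeros and $\int_0^{2s}\chi_\nu e^{-i\nu t}\,dt\ne0$.

*Proof.* (a) By the Rayleigh principle, $\lambda_1(\mu)-\mu^2$ is a minimum of affine functions of $\mu$. It is therefore concave and even, hence nonincreasing for $\mu\ge0$. Compare $\mu=2\omega-\nu$ with $\mu=\omega$. Equality at $\mu=0$ would make $\chi_0e^{i\omega t}$ a multiple of $\dot\varphi$, which is impossible because $\chi_0$ has no zeros.

(b) By (4), $|d(x)|<d(-x)$ for $x>0$. Thus $d(-\lambda_2)>d(\lambda_2)=d(\lambda_1)$, and so $-\lambda_2<\lambda_1$.

(c) The solutions $\chi_\nu$ and $\bar\chi_\nu$ have distinct multipliers. Their Wronskian is therefore nonzero, and $\chi_\nu$ has no zeros.

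Move the origin of time to $s$. Then $U=-V''(\varphi)-\lambda_1(\nu)$ is even, with $\dot U>0$ on $(0,s)$. We can normalize $\chi_\nu=\varrho e^{-i\vartheta}$ with $\varrho>0$ even and $2s$-periodic, and $\vartheta$ odd. These functions satisfy
$$\varrho^2\dot\vartheta=c,\qquad \ddot\varrho=U\varrho+c^2\varrho^{-3}$$
for a constant $c$.

Since $\lambda_1(\nu)<\lambda_1(\omega)$, no nonzero real solution has two zeros within a distance $2s$. Hence $|2\vartheta(s)|<\pi$. The Bloch condition then gives $\vartheta(s)=\mu s$, where $\mu=2\omega-\nu\in(0,\omega)$. In particular $c>0$.

Let $\mathcal L=-\partial_t^2+U-3c^2\varrho^{-4}$. Differentiation gives $\mathcal L\dot\varrho=-\dot U\varrho<0$ on $(0,s)$, and $\dot\varrho(0)=\dot\varrho(s)=0$. Moreover $\varrho\cos(2\vartheta-\mu s)$ solves $\mathcal Lz=0$ and is positive on $[0,s]$. By the maximum principle, $\dot\varrho<0$ on $(0,s)$.

Finally, $\psi=\vartheta+\nu t$ increases from 0 to $\pi$ on $[0,s]$. Therefore
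$$\int_{-s}^s\chi_\nu e^{-i\nu t}dt=2\int_0^\pi\frac{\varrho}{c\varrho^{-2}+\nu}\cos\psi\,d\psi>0,$$
because the weight multiplying $\cos\psi$ is strictly decreasing. ∎

## 3. Existence of dark breathers

With repulsive coupling, (1) is an elliptic equation in the variables $(t,n)$. We can therefore use monotone iteration [15] and a uniqueness argument of Brezis–Oswald type [16]. No nonresonance condition is needed.

**Theorem 1.** *For every $\varepsilon>0$, equation (1) has exactly one nonzero solution such that*
$$u_{-n}=-u_n,\qquad u_n(-t)=u_n(t)=-u_n(t+2s),\qquad 0\le u_n\le\varphi\ \text{ on } I \text{ for } n\ge1. \tag{5}$$
*For $n\ge1$ it satisfies $u_n>u_{n-1}$ on $[0,s)$ and $\dot u_n<0$ on $(0,s]$. The norms $\|\varphi-u_n\|_\infty$ decay exponentially as $n\to\infty$, and their supremum over $n\ge1$ tends to zero as $\varepsilon\to0$. The sequence $(\varphi-u_n)_{n\ge1}$ is a real analytic function of $\varepsilon>0$ with values in $\ell^2(H^2(I))$.*

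From now on, "the dark breather" means this solution.

*Proof. Existence.* It suffices to solve (1) on $I$ for $n\ge1$, with $u_0=0$ and $\dot u_n(0)=u_n(s)=0$. Choose $m>\max_{[0,A]}|V''|$, and let $\mathcal G$ invert $-\partial_t^2+m+2\varepsilon$ with these boundary conditions. Solutions are the fixed points of
$$(\mathcal Pu)_n=\mathcal G\big[V'(u_n)+mu_n+\varepsilon(u_{n+1}+u_{n-1})\big].$$

The operator $\mathcal G$ maps nonzero nonnegative functions to functions positive on $[0,s)$. It also preserves the class of nonincreasing $C^1$ functions vanishing at $s$. To see this, apply the maximum principle to the derivative, which satisfies a Dirichlet condition at 0 and a Neumann condition at $s$. Thus $\mathcal P$ preserves order, monotonicity in $t$ and monotonicity in $n$.

The sequence $u_n=\varphi$, $n\ge1$, is a supersolution. A subsolution below it is $\delta\cos(\omega t)\sin(\pi n/N)$ for $n\le N$, extended by zero. Here $N$ is large and $\delta$ is small, so that
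$$\omega^2+4\varepsilon\sin^2(\pi/2N)<V'(\delta)/\delta.$$
The iterates of the supersolution decrease to a nonzero solution $u$, which is maximal in the class (5).

Positivity of $\mathcal G$ gives $u_n-u_{n-1}>0$ on $[0,s)$, by induction on $n$. The strong maximum principle for the differentiated equation gives $\dot u_n<0$ on $(0,s]$.

*The limit.* As $n\to\infty$, $u_n$ converges uniformly to a solution $x$ of the uncoupled problem, with $0<x\le\varphi$ on $[0,s)$. Integration by parts gives $\int_I(\varphi V'(x)-xV'(\varphi))=0$. Since $V'(x)/x$ is strictly decreasing, $x=\varphi$.

*Uniqueness.* Any other nonzero solution satisfies $0<\tilde u_n\le u_n$ on $[0,s)$. Put $W_n=\int_I(\tilde u_nu_{n+1}-u_n\tilde u_{n+1})$. Then $W_0=0$ and
$$\varepsilon(W_n-W_{n-1})=\int_I\big(u_nV'(\tilde u_n)-\tilde u_nV'(u_n)\big)\ge0.$$
On the other hand, $W_n=\int_I\varphi(\tilde u_n-\tilde u_{n+1})+o(1)$, so the Cesàro means of $W_n$ tend to zero. Hence $W_n=0$ for all $n$, and $\tilde u=u$.

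*Decay.* Let $\psi\ge0$ be the even antiperiodic ground state of $H$, with eigenvalue $e>0$. Put $p_n=\int_I\psi\,(\varphi-u_n)$. Since $u_n\to\varphi$, the equations give $\varepsilon(\Delta p)_n\ge ep_n/2$ for large $n$. Thus $p_n$ decays exponentially. The functions $\varphi-u_n$ are nonnegative and uniformly Lipschitz, so $p_n\ge c\|\varphi-u_n\|_\infty^3$ with $c>0$.

*Continuity.* Let $\varepsilon_j\to\varepsilon\ge0$. The corresponding solutions lie above a common subsolution. By compactness and uniqueness they converge at each site to $u(\varepsilon)$, where $u_n(0)$ is to be read as $\varphi$ for $n\geq1$ in the case $\varepsilon=0$. Monotonicity in $n$ makes the convergence uniform in $n$. For $\varepsilon>0$ the decay estimate is then locally uniform, which gives continuity in $\ell^2(H^2(I))$.

*Analyticity.* The linearized problem is invertible by Lemma 2(a) below, whose proof does not use analyticity. The analytic implicit function theorem completes the proof. ∎

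For functions on $I$, let $\|\cdot\|$ be the $L^2$ norm and put
$$h_n(x)=\int_I\big(\dot x^2-V''(u_n)x^2\big)\,dt.$$
Define $h_\infty$ in the same way with $\varphi$ in place of $u_n$. Then $h_{-n}=h_n$ and $h_0\le h_1\le\dots\le h_\infty$. On the half-chain $n\ge1$, define
$$b(\xi)=\sum_{n\ge1}\big[h_n(\xi_n)+\varepsilon\|\xi_{n+1}-\xi_n\|^2\big],\qquad a_+(\xi)=b(\xi)+\varepsilon\|\xi_1\|^2.$$

Let $X_{ND}$, $X_{DN}$ and $X_{DD}$ be the subspaces of $H^1(I;\ell^2)$ whose elements vanish at $s$, at 0, and at both ends, respectively. We use this notation on the half-chain and on the whole chain. A form is *positive definite* if it is positive on nonzero vectors, and *coercive* if it dominates a positive multiple of the squared $H^1$ norm.

**Lemma 2.** For every $\varepsilon>0$:

(a) $b$ is coercive on $X_{ND}$;

(b) on $X_{DN}$, the form $a_+$ is positive definite and $a_+(\xi)\ge h_0(\xi_1)$.

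*Proof.* Let $(Lz)_n=-\ddot z_n-V''(u_n)z_n-\varepsilon(\Delta z)_n$, with $z_0=z_1$ for the form $b$ and $z_0=0$ for the form $a_+$. Suppose that $z$ is positive away from the Dirichlet end of $I$, that $\dot z=0$ at the other end, and that $Lz\ge0$. Substituting $\xi_n=z_nr_n$ shows that the form is at least
$$\sum_{n\ge1}\int_I\Big[z_n(Lz)_n\,r_n^2+\varepsilon z_nz_{n+1}(r_{n+1}-r_n)^2\Big]dt. \tag{6}$$
This holds first for finitely supported $\xi$ vanishing near the Dirichlet end, and then in general by density and Fatou's lemma.

(a) Take $z_n=u_n-u_{n-1}$. Oddness of $u$ gives $z_0=z_1$, and strict concavity gives
$$(Lz)_n=V'(u_n)-V'(u_{n-1})-V''(u_n)(u_n-u_{n-1})>0\quad\text{on }[0,s).$$
So $b$ is positive definite. It differs by a compact form from the coercive form obtained by replacing every $h_n$ with $h_\infty$. Hence it is coercive.

(b) Take $z=-\dot u$, for which $Lz=0$. If $a_+(\xi)=0$, then (6) shows that $r_n$ is independent of $n$. Since $z_n\to-\dot\varphi$ and $\xi$ is square summable, $\xi=0$.

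For the inequality we may assume, by density, that $\xi$ is supported in $1\le n\le N$, with $N\ge2$. Let $L_n$ be the operator of $h_n$ with $x(0)=\dot x(s)=0$. Minimizing successively over $\xi_N,\dots,\xi_2$ gives $a_+(\xi)\ge\langle B_1\xi_1,\xi_1\rangle$, where
$$B_N=L_N+2\varepsilon,\qquad B_n=L_n+2\varepsilon-\varepsilon^2B_{n+1}^{-1}.$$
Each $B_n$ has compact resolvent. Its lowest eigenvalue $\kappa_n$ is positive, because $a_+$ is positive definite.

Put $\tau_N=\kappa_N$ and $\tau_n=\kappa_n+\varepsilon^2/\kappa_{n+1}$ for $n<N$. If $2\le n\le N$ and $x$ is a unit ground state of $B_n$, then
$$\tau_{n-1}\le h_{n-1}(x)+2\varepsilon\le h_n(x)+2\varepsilon\le\tau_n.$$
Also $\tau_N\le2\varepsilon$, because $h_N(\dot\varphi)\le h_\infty(\dot\varphi)=0$. Consequently $\varepsilon^2/\kappa_2\le\tau_1\le2\varepsilon$. This gives $B_1\ge L_1\ge L_0$. ∎

## 4. Stability of dark breathers

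The linearized equation on the whole chain is
$$\ddot\xi+Q(t)\xi=0,\qquad Q(t)=\operatorname{diag}\big(V''(u_n(t))\big)+\varepsilon\Delta. \tag{7}$$
The operator $Q(t)$ is bounded and self-adjoint on $\ell^2(\mathbb Z)$. It is even in $t$ and has period $2s$.

Let $M$ be the evolution operator from $-s$ to $s$ on $\ell^2\times\ell^2$. The Floquet operator over a full breather period is $M^2$. We call the breather *stable* if the spectrum of $M$ lies on the unit circle, and we call the points of that spectrum *multipliers*.

Let $C(t)$ and $S(t)$ be the operator solutions of (7) with $C(0)=\dot S(0)=1$ and $\dot C(0)=S(0)=0$. When the argument is omitted, it is $s$. Symplecticity gives
$$\Phi=\begin{pmatrix}C&S\\ \dot C&\dot S\end{pmatrix},\qquad \Phi^{-1}=\begin{pmatrix}\dot S^T&-S^T\\-\dot C^T&C^T\end{pmatrix}.$$
With $J=\operatorname{diag}(1,-1)$, reversibility gives $M=\Phi J\Phi^{-1}J$ and $M^{-1}=JMJ$. Therefore
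$$\tfrac14(M+M^{-1}+2)=\operatorname{diag}(G,G^T),\qquad G=C\dot S^T. \tag{8}$$
This is the operator form of a classical identity for Hill's equation [13]. The breather is stable if and only if $\operatorname{spec}G\subset[0,1]$. The multipliers $e^{\pm2i\nu s}$ correspond to the point
$$g(\nu)=\cos^2\nu s,$$
which increases from 0 to 1 as $\nu$ runs through $[\omega,2\omega]$.

For the background, $G$ equals $d(\varepsilon\Delta)$. Since $V''(u_n)-V''(\varphi)\to0$, the operator $G$ of the dark breather is a compact perturbation of $d(\varepsilon\Delta)$. Its spectrum thus consists of the interval $[0,d(-4\varepsilon)]$ and isolated eigenvalues of finite multiplicity. We draw two conclusions.

- The breather is unstable for $\varepsilon>\varepsilon_b$, because then $d(-4\varepsilon)>1$.
- The unstable couplings in $(0,\varepsilon_b)$ form an open set, because isolated eigenvalues depend continuously on $\varepsilon$.

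To locate the eigenvalues we use the form
$$a(\xi)=\int_I\big(|\dot\xi|^2-\langle Q\xi,\xi\rangle\big)dt=h_0(\xi_0)+b(\xi^+)+b(\xi^-)+\varepsilon\|\xi_1-\xi_0\|^2+\varepsilon\|\xi_{-1}-\xi_0\|^2, \tag{9}$$
where $\xi^\pm_n=\xi_{\pm n}$ for $n\ge1$. Since $0\le-\Delta\le4$,
$$\sum_nh_0(\xi_n)\le a(\xi)\le h_0(\xi_0)+\sum_{n\ne0}h_\infty(\xi_n)+4\varepsilon\sum_n\|\xi_n\|^2. \tag{10}$$

**Lemma 3.** Let $a$ be a bounded symmetric form, $X^\circ$ a closed subspace, and $f\in X^\circ$ a vector with $a(f)<0$. Suppose that $a$ is nonnegative, positive definite or coercive on a closed hyperplane $Z$ of $X^\circ$. Then it has the same property on $\{w\in X^\circ:a(w,f)=0\}$. Moreover, if $w$ is $a$-orthogonal to $X^\circ$ and $p-w\in X^\circ$, then
$$a(w)\le\max_{c\in\mathbb R}a(p+cf).$$

*Proof.* Let $w\in X^\circ$ satisfy $a(w,f)=0$. Write $w=z+cf$ with $z\in Z$. Then $a(w)=a(z)-c^2a(f)\ge a(z)$. Also $c=-a(z,f)/a(f)$, so the norm of $z$ controls that of $w$.

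For the last statement, choose $c$ with $a(p+cf,f)=0$. Then $p+cf-w$ lies in $X^\circ$ and is orthogonal to $f$. Hence $a(p+cf)=a(w)+a(p+cf-w)\ge a(w)$. ∎

Let $e_0\in\ell^2$ be the unit vector at the hole.

**Lemma 4.** Let $\omega\ge1/\sqrt5$ and $\omega^2+2\varepsilon<1$.

(a) On $X_{ND}$, the form $a$ is coercive on a hyperplane, and $a(e_0\cos\omega t)<0$.

(b) On $X_{DN}$, the form $a$ is positive definite on a hyperplane, and $a(e_0\sin\omega t)<0$.

*Proof.* Both test vectors have Rayleigh quotient $\omega^2-1+2\varepsilon<0$.

(a) Since $9\omega^2>1$, the form $h_0$ is coercive on functions that vanish at $s$ and are orthogonal to $\cos\omega t$. Now use (9) and Lemma 2(a).

(b) Put $x_1=1-\omega^2$ and $x_3=9\omega^2-1$, so that $2\varepsilon<x_1\le x_3$. Let $\sigma$ be $\sin\omega t$ normalized in $L^2(I)$. Define the hyperplane $Z$ by
$$(x_1-2\varepsilon)\langle\xi_0,\sigma\rangle=-\varepsilon\langle\xi_1+\xi_{-1},\sigma\rangle.$$
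The parts of $\xi$ that are even and odd in $n$ are $a$-orthogonal. Odd vectors belong to $Z$, and for them $a=2a_+$, which is positive definite.

For even $\xi\in Z$, put $p=\langle\xi_1,\sigma\rangle$ and $q=\|\xi_1-p\sigma\|$. We have
$$a(\xi)=2a_+(\xi)+h_0(\xi_0)+2\varepsilon\|\xi_0\|^2-4\varepsilon\langle\xi_0,\xi_1\rangle.$$
Insert the constraint for the first harmonic of $\xi_0$, and complete the square in the higher harmonics. This gives
$$a(\xi)\ge2a_+(\xi)+\frac{4\varepsilon^2p^2}{x_1-2\varepsilon}-\frac{4\varepsilon^2q^2}{x_3+2\varepsilon}\ge2a_+(\xi)-\frac{4\varepsilon^2}{x_1x_3}\big(x_3q^2-x_1p^2\big).$$
By Lemma 2(b), $x_3q^2-x_1p^2\le h_0(\xi_1)\le a_+(\xi)$. Since $4\varepsilon^2<x_1x_3$, we obtain $a(\xi)\ge a_+(\xi)$.

If $a(\xi)=0$, it follows that $\xi$ is supported at the hole and that $\xi_0\perp\sigma$. Then $\xi_0=0$ as well. ∎

Under the hypotheses of Lemma 4, Lemma 3 shows that $a$ is nondegenerate on $X_{ND}$. The boundary value problem $\dot w(0)=0$, $w(s)=y$ for (7) is therefore uniquely solvable, which means that $C$ is invertible. Likewise, $S$ is invertible whenever $a$ is nondegenerate on $X_{DD}$. We check this in each of the next two sections.

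When both operators are invertible, define the self-adjoint operators
$$\Lambda_N=\dot CC^{-1},\qquad \Lambda_D=\dot SS^{-1},\qquad K=\Lambda_D-\Lambda_N=(CS^T)^{-1}.$$
Then $G=K^{-1}\Lambda_D$, and
$$R(g):=K(G-g)=g\Lambda_N+(1-g)\Lambda_D. \tag{11}$$
This pencil plays the role of the generalized eigenvalue problem used for the DNLS equation in [10, 17].

For $y\in\ell^2$, put $w^N=C(t)C^{-1}y$ and $w^D=S(t)S^{-1}y$. Integration by parts shows that $w^N$ is $a$-orthogonal to $X_{ND}$, that $w^D$ is $a$-orthogonal to $X_{DD}$, and that
$$\langle\Lambda_Ny,y\rangle=a(w^N),\qquad\langle\Lambda_Dy,y\rangle=a(w^D),\qquad\langle Ky,y\rangle=a(w^N-w^D). \tag{12}$$
The last identity uses $w^N-w^D\in X_{ND}$.

## 5. Dark breathers with frequency below one half

In the following window the hole creates no instability of its own, and the threshold can be found exactly.

**Theorem 2.** *Let $1/\sqrt5\le\omega<1/2$ and $4\omega^2+4\varepsilon_b<1$. Then the dark breather is stable if and only if $\varepsilon\le\varepsilon_b$.*

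*Proof.* Instability for $\varepsilon>\varepsilon_b$ was shown in Section 4. Let $\varepsilon\le\varepsilon_b$, so that Lemma 4 applies.

The vector $f=e_0\sin2\omega t$ belongs to $X_{DD}$ and satisfies $a(f)<0$. Since $X_{DD}\subset X_{ND}$, Lemmas 3 and 4(a) show that $a$ is nondegenerate on $X_{DD}$. So (11) and (12) hold.

Both $w^N-w^D\in X_{ND}$ and $w^D\in X_{DN}$ are $a$-orthogonal to $f$. Lemmas 3 and 4 give $K>0$ and $\Lambda_D\ge0$.

To estimate $\Lambda_N$, take
$$p_0=y_0,\qquad p_n=y_n\frac{\chi_{2\omega}(t)}{\chi_{2\omega}(s)}\quad(n\ne0),\qquad f'=e_0(1+\cos2\omega t)\in X_{ND}.$$
Here $\chi_{2\omega}$ is the positive even periodic ground state of $H$. By (10), every $\xi=p+cf'$ satisfies
$$a(\xi)\le(4\omega^2-1+4\varepsilon)\|\xi_0\|^2+4(\varepsilon-\varepsilon_b)\sum_{n\ne0}\|\xi_n\|^2\le0.$$
Also $a(f')<0$. Lemma 3 with $X^\circ=X_{ND}$ gives $a(w^N)\le0$, that is, $\Lambda_N\le0$.

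Thus $0\le\Lambda_D\le K$. The operator $G$ is similar to $K^{-1/2}\Lambda_DK^{-1/2}$, whose spectrum lies in $[0,1]$. ∎

By Lemma 1(a), the condition $4\omega^2+4\varepsilon_b<1$ always holds at $\omega=1/\sqrt5$. The window is therefore nonempty for every potential that reaches this frequency under (H).

For the sine-Gordon chain the threshold is $\varepsilon_b=\frac14\cos^2(A/2)$, and the window contains $0.448\le\omega\le0.49$. The multipliers that appear beyond $\varepsilon_b$ are real and positive, so the bifurcation is harmonic in the terminology of [3].

## 6. Dark breathers with frequency above one half

Now let $1/2<\omega<1$. The function $\nu^2+4\beta(\nu)$ is increasing, so it equals 1 at exactly one point $\nu_-\in(\omega,1)$. Define
$$\varepsilon_-=\beta(\nu_-),\qquad\varepsilon_+=\beta(1),\qquad\varepsilon_c=\inf\{\varepsilon>0:\text{the dark breather is unstable}\}.$$

**Theorem 3.** *For every $\omega\in(1/2,1)$,*
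$$0<\varepsilon_-\le\varepsilon_c\le\varepsilon_+<\varepsilon_b.$$
*The dark breather is stable for $0<\varepsilon\le\varepsilon_c$. It is unstable on an open set of couplings whose infimum is $\varepsilon_c$. For every unstable coupling close enough to $\varepsilon_c$, the multipliers off the unit circle form a single non-real quartet.*

The linear phonon band of (1) is $1-4\varepsilon\le\nu^2\le1$. The theorem says that the breather is stable until the sideband of the background touches this band. It also says that stability is first lost no later than the coupling at which the top of the sideband reaches the top of the band.

For the sine-Gordon chain at $\omega=0.8$, a hand evaluation of (3) gives $\varepsilon_-\approx0.018$, $\varepsilon_+\approx0.025$ and $\varepsilon_b\approx0.097$. As $\omega\to1$, (3) gives
$$\frac{\varepsilon_-}{1-\omega^2}\to\frac1{16},\qquad\frac{\varepsilon_+}{1-\omega^2}\to\frac{\sqrt2-1}{4}.$$
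These limits enclose the numerical DNLS threshold, about $0.076$, reported in [11].

We prove the lower bound here and the remaining statements in Section 7. Put
$$\varepsilon_*=\min\{\varepsilon_b,(1-\omega^2)/2\}.$$
Lemma 1(a) gives $4\varepsilon_+\le(1-\omega)(3\omega-1)<1-\omega^2$. Hence $\varepsilon_+<\varepsilon_*$. From now on we assume $0<\varepsilon<\varepsilon_*$.

By (10) and $4\omega^2>1$, the form $a$ is coercive on $X_{DD}$. So (11) and (12) hold. We say that a self-adjoint operator has *one negative square* if its negative spectral subspace is one-dimensional.

**Lemma 5.**

(a) $K$ has one negative square, and so does its restriction to sequences even in $n$.

(b) $\Lambda_D$ is positive definite on a hyperplane and is injective.

(c) $\langle\Lambda_Ne_0,e_0\rangle>0$.

*Proof.* (a) The functions $w^N-w^D$ are exactly the solutions of (7) that vanish at $s$. They form the $a$-orthogonal complement of $X_{DD}$ in $X_{ND}$. Now use (12), Lemma 4(a), and the fact that $e_0\cos\omega t$ is even in $n$.

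(b) The first statement follows from (12) and Lemma 4(b). The function $w^D$ minimizes $a$ for given boundary values, so $\langle\Lambda_De_0,e_0\rangle\le a(e_0\sin\omega t)<0$. A kernel vector would be $\Lambda_D$-orthogonal to $e_0$, and Lemma 3 shows that it is zero.

(c) Take $y=e_0$. Choose $c$ so that the hole component of $\xi=w^N+ce_0\cos\omega t$ has mean zero on $I$. This component is nonzero, and $h_0(\xi_0)\ge(4\omega^2-1)\|\xi_0\|^2>0$. All the other components vanish at $s$. By (9) and Lemma 2(a), $a(\xi)>0$. Finally, $a(\xi)=a(w^N)+c^2a(e_0\cos\omega t)\le a(w^N)$. ∎

For $\nu\in[\omega,2\omega]$, let $X_\nu$ be the real space of complex-valued $H^1$ functions $\zeta$ on $I$ for which $\zeta(0)$ and $e^{-i\nu s}\zeta(s)$ are real sequences. Set $a(\zeta)=a(\operatorname{Re}\zeta)+a(\operatorname{Im}\zeta)$, and extend the forms $h_n$ in the same way.

Elements of $X_\nu$ are restrictions of Bloch functions with $\zeta(-t)=\overline{\zeta(t)}$. Each component is a real linear combination of the orthogonal functions $e^{i(\nu+2j\omega)t}$, $j\in\mathbb Z$. For $\nu>\omega$ we normalize $\chi_\nu$ to have this symmetry.

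Define
$$\zeta_y=\cos(\nu s)\,w^N+i\sin(\nu s)\,w^D\in X_\nu.$$
For every $\eta\in X_\nu$ with $\eta(s)=e^{i\nu s}y'$, integration by parts gives
$$a(\zeta_y,\eta)=\langle R(g(\nu))y,y'\rangle. \tag{13}$$
If $R(g(\nu))y=0$, then $\zeta_y$ extends by reflection to a Bloch solution of (7).

*Proof that $\varepsilon_c\ge\varepsilon_-$.* Let $\varepsilon<\varepsilon_-$, $\nu=\nu_-$ and $g_-=g(\nu_-)\in(0,1)$. Apply Lemma 3 with $X^\circ=X_{ND}+iX_{DD}$, $w=\zeta_y$ and
$$p_0=y_0e^{i\nu t},\qquad p_n=y_ne^{i\nu s}\frac{\chi_\nu(t)}{\chi_\nu(s)}\quad(n\ne0),\qquad f=e_0\big(e^{i\nu t}+e^{i(\nu-2\omega)t}\big).$$
The vector $f$ vanishes at $s$. We have $\nu^2-1=-4\varepsilon_-=\lambda_1(\nu)$ and $|\nu-2\omega|<\nu$. So (10) gives
$$a(\xi)\le4(\varepsilon-\varepsilon_-)\sum_n\|\xi_n\|^2$$
for $\xi=f$ and for every $\xi=p+cf$. For the latter vectors, $\|\xi_n\|$ is at least a fixed positive multiple of $|y_n|$. By Lemma 3 and (13), the operator $E=-R(g_-)$ is positive and invertible.

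Put $\tilde K=E^{-1/2}KE^{-1/2}$. Then
$$R(g)=-E^{1/2}\big(1+(g-g_-)\tilde K\big)E^{1/2},$$
and therefore
$$\operatorname{spec}G=\{g_--1/\kappa:\kappa\in\operatorname{spec}\tilde K\}.$$
By Lemma 5(a), $\tilde K$ has exactly one negative eigenvalue $-\kappa_0$.

The operator $\Lambda_D=R(0)$ is congruent to $g_-\tilde K-1$, which is negative on the eigenvector of $-\kappa_0$. By Lemma 5(b) there is no further negative direction. Hence $g_-\kappa\ge1$ for every positive $\kappa\in\operatorname{spec}\tilde K$, and these values contribute points of $[0,g_-)$.

The operator $\Lambda_N=R(1)$ is congruent to $-1-(1-g_-)\tilde K$. By Lemma 5(c) it has a positive direction, so $(1-g_-)\kappa_0>1$. The remaining point $g_-+1/\kappa_0$ therefore lies in $(g_-,1)$. Thus $\operatorname{spec}G\subset[0,1]$. ∎

The next lemma shows that for $\varepsilon>\varepsilon_+$ no multiplier on the unit circle can stay outside the essential spectrum.

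**Lemma 6.** If $1<\nu\le2\omega$ and $\varepsilon<\beta(\nu)$, then $g(\nu)$ is not an eigenvalue of $G$.

*Proof.* Let $Y\subset X_\nu$ consist of the sequences $(c_n\chi_\nu)$ with $c\in\ell^2$ real. Let $Z\subset X_\nu$ consist of the sequences whose components are all orthogonal to $e^{i(\nu-2\omega)t}$.

By (10) and $h_0\le h_\infty$, the form $a$ is negative definite on $Y$. It is positive definite on $Z$, because all the remaining harmonics have frequency at least $\nu>1$ in modulus. In particular $\chi_\nu$ is not orthogonal to $e^{i(\nu-2\omega)t}$, so $X_\nu=Y\oplus Z$.

Suppose $R(g(\nu))y=0$, and write $\zeta_y=p+z$ with $p\in Y$ and $z\in Z$. By (13),
$$0=a(\zeta_y,p-z)=a(p)-a(z).$$
Thus $p=z=0$, and $y=0$. ∎

## 7. Oscillatory instability in the infinite chain

We use the following case of Pontryagin's theorem [18]. Let $K$ be bounded, invertible and self-adjoint with one negative square, and let $G$ be bounded with $KG$ self-adjoint. Then $G$ has a possibly complex eigenvector $x$ with $\langle Kx,x\rangle\le0$. Its non-real spectrum is at most one pair of simple conjugate eigenvalues.

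For $\varepsilon>\varepsilon_+$, this theorem and Lemma 6 leave two possibilities: instability, or an eigenvalue embedded in the essential spectrum. Embedded eigenvalues of negative Krein signature are known to be structurally unstable [19], but that does not exclude them in a given family. We exclude an interval of them by analytic continuation back to $\varepsilon=0$.

A solution $\xi_n=e^{i\nu t}p_n(t)$ of (7), even in $n$ and with $2s$-periodic $p_n$, satisfies $\mathcal Tp=0$, where
$$\begin{aligned}(\mathcal Tp)_0&=(H_0+2\varepsilon)p_0-2\varepsilon p_1,\\(\mathcal Tp)_n&=(H_n+2\varepsilon)p_n-\varepsilon(p_{n+1}+p_{n-1}),\qquad n\ge1.\end{aligned} \tag{14}$$
Here $H_n=(-i\partial_t+\nu)^2-V''(u_n)$. The limiting operator $H_\infty$ has eigenvalues $\lambda_j(\nu)$.

For real $\nu$, let $r_j\le1$ be the smaller modulus of the two roots of
$$\varepsilon(z+z^{-1})=2\varepsilon+\lambda_j(\nu).$$
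Then $r_1=1$ exactly when $\lambda_1(\nu)\ge-4\varepsilon$. Lemma 1(b) gives $r_1>r_2\ge r_3\ge\cdots$ in all cases.

Fix $\rho\in(r_2,r_1)$. Let $\mathcal T$ act from $H^2$-valued to $L^2$-valued sequences, with weighted squared norms $\sum_n\rho^{-2n}\|p_n\|^2$. Up to a compact operator, $\mathcal T$ is a direct sum of Toeplitz operators with symbols $\lambda_j+2\varepsilon-\varepsilon(z+z^{-1})$ on $|z|=\rho$. These symbols do not vanish. Those with $j\ge2$ have winding number zero and give uniformly invertible operators.

Thus $\mathcal T$ is Fredholm, with an index independent of $\rho\in(r_2,r_1)$. The weighted spaces are densely nested, so the kernel is also independent of $\rho$. We call its nonzero elements *fast solutions*.

**Lemma 7.** Suppose $\nu\in[\omega,2\omega]$, $\beta(\nu)\le\varepsilon$, and $G$ has an even eigenvector with eigenvalue $g(\nu)$. Then there is a fast solution at $(\varepsilon,\nu)$.

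*Proof.* The eigenvector gives a nonzero square-summable solution $p$ of (14). By Theorem 1, the term $(H_n-H_\infty)p_n$ decays exponentially. Treat it as a source in the recurrence with constant coefficients.

On the components $j\ge2$, that recurrence is invertible for all weights $\rho\in(r_2,1]$. These components therefore decay exponentially.

For $j=1$, both characteristic roots have modulus one. Summation from infinity gives an exponentially decaying particular solution, and no nonzero homogeneous solution is square summable. So this component also decays exponentially. Hence $p$ belongs to the weighted space for $\rho$ close to $r_1=1$. ∎

**Lemma 8.** For sufficiently small $\varepsilon>0$ there is no fast solution at any real $\nu$.

*Proof.* Suppose there are fast solutions along a sequence with $\varepsilon\to0$. By symmetry and periodicity we may assume that $\nu\to\nu_0\in[\omega,2\omega]$. Using Lemma 1(b), choose $x$ with
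$$|\lambda_1(\nu_0)|<x<\lambda_2(\nu_0).$$
The weight $\rho=\varepsilon/x$ eventually lies in $(r_2,r_1)$. In the variables $\eta_n=\rho^{-n}p_n$, Theorem 1 shows that $\mathcal T$ converges in norm to
$$(\mathcal T^0\eta)_0=H_0\eta_0,\qquad(\mathcal T^0\eta)_n=H_\infty\eta_n-x\eta_{n-1}\quad(n\ge1),$$
evaluated at $\nu_0$. This operator is Fredholm, because $|\lambda_j(\nu_0)|\ne x$ for every $j$.

Let $\mathcal T^0\eta=0$. The component $\alpha_n$ of $\eta_n$ along the first eigenfunction of $H_\infty$ satisfies $\lambda_1\alpha_n=x\alpha_{n-1}$. Since $|\lambda_1|<x$ and $\alpha\in\ell^2$, every $\alpha_n$ vanishes.

The equation $H_0\eta_0=0$ forces either $\eta_0=0$, or $\nu_0=1$ with $\eta_0$ constant. In the second case, Lemma 1(c) and $\alpha_0=0$ again give $\eta_0=0$. Since $\lambda_j>0$ for $j\ge2$, all the $\eta_n$ then vanish.

So $\mathcal T^0$ is injective with closed range. All nearby operators are injective, which is a contradiction. ∎

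*Proof that $\varepsilon_c\le\varepsilon_+$.* Suppose instead that the breather is stable on $(0,\varepsilon_2)$, where $\varepsilon_+<\varepsilon_2<\varepsilon_*$. Let
$$\Sigma\subset(0,\varepsilon_2)\times(\mathbb R/2\omega\mathbb Z)$$
be the set of parameters at which a fast solution exists. It is closed, because injectivity of Fredholm operators is an open condition.

Let $\varepsilon\in(\varepsilon_+,\varepsilon_2)$. Pontryagin's theorem, applied to even sequences, gives an eigenvalue of $G$. By stability it equals $g(\nu)$ for some $\nu\in[\omega,2\omega]$. If $\beta(\nu)>\varepsilon$, then $\nu>1$, contrary to Lemma 6. Hence $\beta(\nu)\le\varepsilon$, and Lemma 7 gives $(\varepsilon,\nu)\in\Sigma$.

The set $\Sigma'$ of accumulation points of $\Sigma$ is therefore nonempty. Its projection $\Pi$ on the coupling axis is closed in $(0,\varepsilon_2)$, since the second factor is compact.

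We claim that $\Pi$ is also open. Fix $(\varepsilon_0,\nu_0)\in\Sigma'$ and a weight $\rho$ admissible there. By Theorem 1, $\mathcal T$ extends to a holomorphic family of Fredholm operators near this point. By Lyapunov–Schmidt reduction, the complex parameters at which its kernel is nontrivial are the common zeros of finitely many holomorphic functions.

If $\varepsilon$ is real at such a zero, then $\nu$ is real. Otherwise, since $\rho<1$, the kernel would give a square-summable solution with a multiplier off the unit circle. The zero set thus contains neither a full neighbourhood nor a piece of the complex line $\varepsilon=\varepsilon_0$.

The point $(\varepsilon_0,\nu_0)$ is not isolated, so the zero set contains a curve through it. This curve has a convergent Puiseux expansion
$$\nu=\nu_0+\sum_{j\ge1}c_j(\varepsilon-\varepsilon_0)^{j/m}.$$
For all real $\varepsilon$ near $\varepsilon_0$, on either side, the corresponding values of $\nu$ are real. They give points of $\Sigma'$, which proves the claim.

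Hence $\Pi=(0,\varepsilon_2)$. This contradicts Lemma 8. ∎

*End of the proof of Theorem 3.* The unstable couplings in $(0,\varepsilon_b)$ form an open set, and $0<\varepsilon_c<\varepsilon_b$. So the breather is stable at $\varepsilon_c$.

Lemma 6 with $\nu=2\omega$ and the description of the essential spectrum give $\operatorname{spec}G(\varepsilon_c)\subset[0,1)$. By upper semicontinuity of the spectrum, $G(\varepsilon)$ has no spectrum in $[1,\infty)$ for $\varepsilon$ near $\varepsilon_c$. It remains to exclude negative eigenvalues.

Let $\varepsilon_j\to\varepsilon_c$, and let $x_j$ be unit eigenvectors of $G(\varepsilon_j)$ with $\langle K(\varepsilon_j)x_j,x_j\rangle\le0$. The operator $K(\varepsilon_c)$ becomes uniformly positive after the addition of a rank-one operator. Every weak limit of the $x_j$ is therefore nonzero, and it is an eigenvector of $G(\varepsilon_c)$. Its eigenvalue is positive, by stability and Lemma 5(b).

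Thus, for $\varepsilon$ near $\varepsilon_c$, every eigenvector $x$ with $\langle Kx,x\rangle\le0$ has its eigenvalue $\gamma$ outside $(-\infty,0]$. Pontryagin's theorem supplies such an $x$. It satisfies
$$\langle\Lambda_Dx,x\rangle=\gamma\langle Kx,x\rangle\le0,$$
with both sides zero if $\gamma$ is not real.

Suppose $G$ also had an eigenvector $y$ with a negative eigenvalue. By the preceding paragraph $\langle Ky,y\rangle>0$, so $\langle\Lambda_Dy,y\rangle<0$. The vectors $x$ and $y$ are $\Lambda_D$-orthogonal, because their eigenvalues are distinct and one of them is real. They would span a plane on which $\Lambda_D\le0$, contradicting Lemma 5(b).

The spectrum of $G$ outside $[0,1]$ is therefore non-real for $\varepsilon$ near $\varepsilon_c$. When it is nonempty, it is one conjugate pair. By (8), this pair gives one non-real quartet of multipliers. ∎

## 8. Conclusions

For even soft potentials with repulsive interaction, the picture proposed in [3] now has a quantitative proof on the infinite chain, for the dark breather with a phase jump across the hole. This breather exists at every coupling. In the window of Theorem 2 its stability threshold is known exactly, and the bifurcation is harmonic. For all frequencies above one half, its first threshold lies between two values computed from a single oscillator, and the bifurcation is oscillatory. Since no truncation of the lattice enters the problem, this instability is not a finite-size effect.

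At a fixed coupling, the existence and stability statements also apply to two related chains, after rescaling time so that the linear frequency is 1. The dipolar interaction $\varepsilon(u_{n+1}+u_{n-1})$ used in [3] amounts to adding $\varepsilon u^2$ to $V$. An attractive chain with a staggered background amounts to adding $2\varepsilon u^2$.

Several questions remain open. We have not decided whether stability can be regained between $\varepsilon_c$ and $\varepsilon_b$. The stability theorems do not cover frequencies below $1/\sqrt5$, or those between the window of Theorem 2 and $1/2$. Hard potentials, and asymmetric ones such as the cubic and Morse potentials, fall outside the comparison arguments of Section 3. Finally, all our stability statements are spectral, and nonlinear stability is a separate problem.
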